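\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\vl}{\vec\ell}
\newcommand{\vr}{\vec r}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\DeclareMathOperator{\vol}{vol}

\title[Centering the slices]{Centering the slices: a short count of algebraic
numbers with prescribed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N45, 11G50, 11R06, 11P21}
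\keywords{height, Mahler measure, Schur transform, geometry of numbers}

\begin{document}

\begin{abstract}
Grizzard and Gunther counted the algebraic numbers of fixed degree and bounded
height whose minimal polynomials begin and end with prescribed coefficients.
Their proof uses a transversality analysis of a star body, Davenport's
principle for semialgebraic sets, and a quantitative Hilbert irreducibility
theorem. We give a short proof that needs none of these. The Schur transform
removes the prescribed coefficients one at a time, preserving the Mahler
measure and moving the other coefficients by a bounded amount. Reducible
polynomials are then counted through their smaller factor. The argument also
improves the error term, and for the underlying count of polynomials it saves
a full power with an explicit constant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

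\section{Introduction}

By Northcott's theorem, only finitely many algebraic numbers $\alpha$ of degree
$d$ satisfy $H(\alpha)\le\mcH$, where $H$ is the absolute multiplicative Weil
height. Building on work of Chern and Vaaler \cite{CV}, Masser and Vaaler
\cite{MV} showed that for $d\ge3$ their number is
\[
\frac{dV_d}{2\zeta(d+1)}\,\mcH^{d(d+1)}+O\big(\mcH^{d^2}\big),
\]
where
\begin{equation}\label{Vd}
V_d=2^{d+1}(d+1)^s\prod_{j=1}^s\frac{(2j)^{d-2j}}{(2j+1)^{d+1-2j}},
\qquad s=\left\lfloor\frac{d-1}{2}\right\rfloor .
\end{equation}
Barroero \cite{Bar}, sharpening another consequence of \cite{CV}, found that
\[
dV_{d-1}\,\mcH^{d^2}+O\big(\mcH^{d(d-1)}\big)
\]
of these numbers are algebraic integers.

Integrality is a condition on the first coefficient of the minimal polynomial.
Grizzard and Gunther \cite{GG} imposed conditions on any number of coefficients
at either end, and so were able to count units and integers of given norm or
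trace. The purpose of this paper is to give a simpler proof of their main
theorem. Theirs is the only earlier proof that we know.

\subsection{Results}
A vector $(w_0,\dots,w_d)$ will stand for the polynomial $w_0z^d+\dots+w_d$.
Let $m,n\ge0$ be integers with $m+n\le d$, and put $g=d-m-n$. Given
\[
\vl=(\ell_0,\dots,\ell_{m-1})\in\ZZ^m
\quad\text{and}\quad
\vr=(r_{d-n+1},\dots,r_d)\in\ZZ^n,
\]
we consider the polynomials $(\vl,\vx,\vr)$, in which the $g+1$ middle
coefficients $\vx$ are free. Minimal polynomials are taken to be primitive in
$\ZZ[z]$, with positive leading coefficient. Let $\mcN(d,\vl,\vr,\mcH)$ count
the algebraic numbers $\alpha$ of degree $d$ that have $H(\alpha)\le\mcH$ and
minimal polynomial $(\vl,\vx,\vr)$ for some $\vx\in\ZZ^{g+1}$. Implied
constants may depend on $d$, $\vl$, and $\vr$.

\begin{theorem}\label{numbers}
Suppose that $m>0$ and $\ell_0>0$, that the entries of $(\vl,\vr)$ have
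greatest common divisor $1$, and that $r_d\ne0$ if $n>0$. Then for $\mcH\ge2$,
\[
\mcN(d,\vl,\vr,\mcH)=dV_g\,\mcH^{d(g+1)}+
\begin{cases}
O(\mcH^{d/2}), & \text{if } g=0,\\
O(\mcH^{d}\log\mcH), & \text{if } g=1,\\
O(\mcH^{dg}), & \text{if } g\ge2.
\end{cases}
\]
If $n>0$, the error is $O(\mcH^{dg})$ also when $g=1$ or $d\le3$.
\end{theorem}

This contains \cite[Theorem 1.1]{GG}, which has the same hypotheses and the
larger error term $O(\mcH^{d(g+1/2)}\log\mcH)$.\footnote{Statements in
\cite{GG} are numbered as in the arXiv version of September 2016.} It also
contains the following special cases \cite[Corollaries 1.2--1.5]{GG}, whose
error terms were obtained there by separate arguments.

\begin{corollary}\label{special}
Fix integers $d\ge2$, $\nu\ne0$, and $\tau$. Among the algebraic integers of
degree $d$ and height at most $\mcH$, there are
\begin{enumerate}
\item[(i)] $2dV_{d-2}\,\mcH^{d(d-1)}+O(\mcH^{d(d-2)})$ units;
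\item[(ii)] $dV_{d-2}\,\mcH^{d(d-1)}+O(\mcH^{d(d-2)})$ of norm $\nu$;
\item[(iii)] $dV_{d-2}\,\mcH^{d(d-1)}+O(E)$ of trace $\tau$, where $E$ is
$\mcH$, $\mcH^3\log\mcH$, or $\mcH^{d(d-2)}$ according as $d=2$, $d=3$, or
$d\ge4$;
\item[(iv)] $dV_{d-3}\,\mcH^{d(d-2)}+O(\mcH^{d(d-3)})$ of norm $\nu$ and trace
$\tau$, if $d\ge3$.
\end{enumerate}
\end{corollary}

\subsection{Methods}
The Mahler measure of $f=a\prod_i(z-\alpha_i)\in\CC[z]$ is
\[
\mu(f)=|a|\prod_i\max\{1,|\alpha_i|\}.
\]
An algebraic number $\alpha$ of degree $d$ with minimal polynomial $f$
satisfies
\begin{equation}\label{height}
H(\alpha)^d=\mu(f)
\end{equation}
by \cite[Proposition 1.6.6]{BG}. As in the papers cited above, we therefore
begin by counting polynomials. Put
\[
\mcM(d,\vl,\vr,T)=\#\{\vx\in\ZZ^{g+1}\mid\mu(\vl,\vx,\vr)\le T\},
\]
and write $\|\cdot\|$ for the $\ell^1$-norm, in which all distances will be
measured.

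\begin{theorem}\label{polys}
For all $m,n\ge0$ with $m+n\le d$, all $\vl\in\ZZ^m$ and $\vr\in\ZZ^n$, and all
$T\ge1$,
\[
\big|\mcM(d,\vl,\vr,T)-V_gT^{g+1}\big|
\le 16^{(d+1)^2}\big(1+\|(\vl,\vr)\|\big)\,T^g .
\]
\end{theorem}

Grizzard and Gunther obtain an error $O(T^g)$ with an unspecified constant
\cite[Theorem 1.9]{GG}. They view the real polynomials $(\vl,\vx,\vr)$ of
measure at most $T$ as a slice of the body $\{\mu\le T\}$, and compare it with
the parallel slice through the origin. This takes a computation of tangent
spaces and the divergence theorem. They then show that the body is
semialgebraic, in order to pass from volumes to lattice points by Davenport's
principle \cite{Dav}.

Our proof is closer to a second argument of theirs \cite[Section 9]{GG}, which
bounds the symmetric difference of the two slices by comparing
$\mu(\vl,\vx,\vr)$ with $\mu(\vx)$. That argument is explicit, but its error
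has order $T^{g+1-1/d}$. The loss arises because $\mu$ is not Lipschitz: for
small $\varepsilon>0$, the polynomial $(z-1)^2-\varepsilon^2$ has measure
$1+\varepsilon$.

We avoid the loss by allowing $\vx$ to move. The main observation is that
\[
\mu(\vl,\vx,\vr)=\mu(\vy)\quad\text{for some }\vy=\vx+O(1).
\]
The two slices can thus differ only within a bounded distance of the boundary
of the central one. Rounding to the lattice is also a bounded move, so a single
estimate handles both sources of error. We construct $\vy$ using the classical
transform of Schur \cite{Sch} and Cohn \cite{Cohn}. Its effect on the location
of roots is well known, and Lal\'in and Nair \cite[Section 2]{LN} have used the
same fact to prove identities between Mahler measures. What we add is the
estimate in Lemma \ref{schur} and its application to counting.

To discard reducible polynomials, \cite{GG} appeals to Cohen's large sieve form
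of Hilbert's irreducibility theorem \cite{Cohen}. We use instead the dyadic
count of factorizations found in \cite{MV} and, for the families in Corollary
\ref{special}, in \cite[Section 10]{GG}. It extends to all $\vl$ and $\vr$
because the possible factors lie on an algebraic set of dimension at most
$g+1$. Auxiliary varieties of this kind are familiar from proofs of Hilbert's
theorem (see for example \cite{CD}). Here the trivial bound for their integer
points suffices, since we apply it to the factor of smaller measure.

Sections \ref{starsec} and \ref{countsec} contain two standard estimates, with
proofs. We construct $\vy$ in Section \ref{centersec}, deduce Theorem
\ref{polys} in Section \ref{latticesec}, and prove Theorem \ref{numbers} in
Section \ref{finalsec}. No result of \cite{GG} is used.

\section{The star body and its boundary}\label{starsec}

The Mahler measure is multiplicative, is unchanged when a coefficient vector is
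reversed, and is at least $1$ on nonzero integer polynomials. The norm
$\|\cdot\|$ is submultiplicative and $\|z-\alpha\|\le2\max\{1,|\alpha|\}$, so
\begin{equation}\label{norm}
\|f\|\le2^d\mu(f)\qquad\text{whenever }\deg f\le d.
\end{equation}
We quote two further facts, both of which are also quoted in \cite{GG}. The
function $\mu$ is continuous on $\RR^{g+1}$ \cite[Lemma 1]{Mah}, and the star
body
\[
\mcU_g=\{\vx\in\RR^{g+1}\mid\mu(\vx)\le1\}
\]
has volume $V_g$ \cite[Corollary 2]{CV}. The second fact serves only to
identify the constant in the main term with the number in \eqref{Vd}.

Given a nonzero $f\in\RR[z]$, let $u=\prod(z-\alpha)$, the product being over
the roots of $f$ with $|\alpha|\le1$, counted with multiplicity. Then
\begin{equation}\label{factor}
f=uv,\qquad u,v\in\RR[z],\qquad \mu(u)=1,\qquad |v(0)|=\mu(v)=\mu(f).
\end{equation}
Chern and Vaaler \cite[Section 10]{CV} use this factorization to parametrize
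the boundary of $\mcU_g$. The next lemma is the usual covering argument for
such a parametrization; compare \cite[Section 7]{GG}.

\begin{lemma}\label{shell}
If $0<\rho\le T$, the points of $\RR^{g+1}$ within distance $\rho$ of
$\{\mu=T\}$ form a set of volume at most $8^{(g+1)^2}\rho\,T^g$.
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. Let $f\in\RR^{g+1}$ have $\mu(f)=1$, and write
$f=uv$ as in \eqref{factor}. Then $u$ is monic of some degree $k\le g$, while
$\deg v\le g-k$ and $v(0)=\pm1$. Also $\|u\|,\|v\|\le2^g$ by \eqref{norm}.

Keep the leading coefficient of $u$ and the constant term of $v$, and round the
other $k+(g-k)=g$ coefficients toward zero to multiples of $\rho$. This gives
one of at most $2(g+1)(2^{g+2}/\rho)^g$ pairs $(u_0,v_0)$, and
\[
\|f-u_0v_0\|\le\|u-u_0\|\,\|v\|+\|u_0\|\,\|v-v_0\|\le g2^g\rho .
\]
Our set is therefore covered by the balls of radius $(g2^g+1)\rho\le4^g\rho$
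about the points $u_0v_0$. Their total volume is at most
\[
2(g+1)(2^{g+2}/\rho)^g\,(2\cdot4^g\rho)^{g+1}\le8^{(g+1)^2}\rho. \qedhere
\]
\end{proof}

\section{A counting principle}\label{countsec}

For the reducible polynomials we will need the trivial bound for integer points
on an algebraic set (see for example \cite[Lemma 3.9]{BPW}).

\begin{lemma}\label{trivial}
Let $Y\subseteq\CC^k$ be an algebraic set of dimension at most $e$. For
$B\ge1$, there are $O_Y(B^e)$ points $\vy\in Y\cap\ZZ^k$ with $\|\vy\|\le B$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. We may assume that $Y$ is
irreducible of dimension $e$, and that the coordinates $y_1,\dots,y_e$ form a
transcendence basis of its function field. On $Y$, each other coordinate then
satisfies a polynomial equation over $\CC[y_1,\dots,y_e]$ with nonzero leading
coefficient. Where none of these leading coefficients vanishes, the values of
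$y_1,\dots,y_e$ leave $O_Y(1)$ choices for the point, giving $O_Y(B^e)$ points
in all. The rest of $Y$ is an algebraic set of smaller dimension.
\end{proof}

\section{Centering the slices}\label{centersec}

We first remove a single coefficient.

\begin{lemma}\label{schur}
Let $d\ge1$, and let $f\in\RR[z]$ have degree at most $d$. There is a
polynomial $\tilde f\in\RR[z]$ of degree at most $d$ with
\[
\tilde f(0)=0,\qquad \mu(\tilde f)=\mu(f),\qquad
\|\tilde f-f\|\le2^{d+1}|f(0)|.
\]
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Write $f=uv$ as in \eqref{factor}, and put $k=\deg u$
and $c=u(0)$. Then $|c|\le1$ and $|f(0)|=|c|\,\mu(f)$. If $|c|=1$, then
$\tilde f=\mu(f)z$ has the required properties, by \eqref{norm}.

Suppose that $|c|<1$. The reversed polynomial $u^*(z)=z^ku(1/z)$ has constant
term $1$, and its coefficient of $z^k$ is $c$. Hence the Schur transform
\[
\tilde u=\frac{u-cu^*}{1-c^2}
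\]
is monic of degree $k$ and vanishes at $0$. Since $u=\prod(z-\alpha)$ is real,
we have $u^*=\prod(1-\bar\alpha z)$. For $|z|>1$, each root $\alpha$ of $u$
satisfies
\[
|z-\alpha|^2-|1-\bar\alpha z|^2=(|z|^2-1)(1-|\alpha|^2)\ge0,
\]
and so $|cu^*(z)|<|u(z)|$. Thus $\tilde u$ has no roots with $|z|>1$, which
means that $\mu(\tilde u)=1$.

Now take $\tilde f=\tilde uv$. Then $\tilde f(0)=0$, and both $\tilde f$ and
$u^*v$ have measure $\mu(f)$. From $(1-c^2)\tilde f=f-cu^*v$ and \eqref{norm}
we get
\[
\|\tilde f-f\|=\|c^2\tilde f-cu^*v\|\le2|c|\cdot2^d\mu(f)=2^{d+1}|f(0)|.
\qedhere
\]
\end{proof}

\begin{proposition}\label{center}
Let $d=m+g+n$. For all $\vl\in\RR^m$, $\vx\in\RR^{g+1}$, and $\vr\in\RR^n$,
there is a point $\vy\in\RR^{g+1}$ with
\[
\mu(\vy)=\mu(\vl,\vx,\vr)
\quad\text{and}\quad
\|\vy-\vx\|\le2^{(d+1)(m+n)}\|(\vl,\vr)\|.
\]
\end{proposition}

\begin{proof}
We use induction on $m+n$, taking $\vy=\vx$ when $m+n=0$. Otherwise, after
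reversing all vectors if necessary, we may assume $n>0$. Apply Lemma
\ref{schur} to $f=(\vl,\vx,\vr)$, and write $\tilde f/z=(\vl_1,\vx_1,\vr_1)$,
with blocks of lengths $m$, $g+1$, and $n-1$. This polynomial has measure
$\mu(f)$. Since $f(0)=r_d$, the triangle inequality gives
\[
\|\vx_1-\vx\|+\|(\vl_1,\vr_1)\|
\le\|\tilde f-f\|+\|(\vl,\vr)\|-|r_d|
\le2^{d+1}\|(\vl,\vr)\|.
\]
The induction hypothesis provides $\vy$ with $\mu(\vy)=\mu(f)$ and
\[
\|\vy-\vx_1\|\le2^{d(m+n-1)}\|(\vl_1,\vr_1)\|.
\]
Together these give $\|\vy-\vx\|\le2^{d(m+n-1)}\,2^{d+1}\|(\vl,\vr)\|$, which
suffices.
\end{proof}

\section{Counting polynomials: proof of Theorem \ref{polys}}\label{latticesec}

Let $\lfloor\vx\rfloor$ denote the coordinatewise integer part of $\vx$. The
sets
\[
S=\{\vx\in\RR^{g+1}\mid\mu(\vl,\lfloor\vx\rfloor,\vr)\le T\}
\quad\text{and}\quad
T\mcU_g=\{\vx\in\RR^{g+1}\mid\mu(\vx)\le T\}
\]
have volumes $\mcM(d,\vl,\vr,T)$ and $V_gT^{g+1}$. It is therefore enough to
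show that their symmetric difference satisfies
\begin{equation}\label{symdiff}
\vol(S\mathbin{\triangle}T\mcU_g)\le8^{(d+1)^2}\rho\,T^g,
\quad\text{where }\rho=2^{(d+1)^2}\big(1+\|(\vl,\vr)\|\big).
\end{equation}
By \eqref{norm}, both sets lie in the cube $[-2^{d+1}T,2^{d+1}T]^{g+1}$, and
this gives \eqref{symdiff} when $T<\rho$.

Suppose that $T\ge\rho$, and let $\vx\in S\mathbin{\triangle}T\mcU_g$. Since
$\|\vx-\lfloor\vx\rfloor\|\le g+1$, Proposition \ref{center} provides a point
$\vy$ with
\[
\mu(\vy)=\mu(\vl,\lfloor\vx\rfloor,\vr)
\quad\text{and}\quad
\|\vy-\vx\|\le\rho.
\]
Exactly one of $\mu(\vx)$ and $\mu(\vy)$ is at most $T$. By continuity, the
segment from $\vx$ to $\vy$ meets $\{\mu=T\}$. So $\vx$ is within distance
$\rho$ of that set, and Lemma \ref{shell} gives \eqref{symdiff}. \qed

\section{Proofs of Theorem \ref{numbers} and its corollary}\label{finalsec}

Assume the hypotheses of Theorem \ref{numbers}. Let $R(T)$ be the number of
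integer polynomials $(\vl,\vx,\vr)$ of measure at most $T$ that are reducible
over $\QQ$.

\begin{proposition}\label{reducible}
For $T\ge2$,
\[
R(T)=
\begin{cases}
O(T^{1/2}), & \text{if } g=0,\\
O(T\log T), & \text{if } g=1,\\
O(T^g), & \text{if } g\ge2.
\end{cases}
\]
If $n>0$, then $R(T)=O(T^g)$ also when $g=1$ or $d\le3$.
\end{proposition}

\begin{proof}
By Gauss's lemma, each polynomial counted is a product $f_1f_2$ of nonconstant
integer polynomials. Order them so that $\mu(f_1)\le T^{1/2}$. There are $O(1)$
choices for the degree $k$ of $f_1$ and for its leading coefficient $a$, which
divides $\ell_0$. Fix these, and put $e=\min\{k,g+1\}\ge1$.

We first count the possible $f_1$. Let $X$ be the algebraic set of pairs
$(p,q)$ of complex polynomials such that $p=az^k+\cdots$, $\deg q\le d-k$, and
$pq=(\vl,\vx,\vr)$ for some $\vx\in\CC^{g+1}$. A nonzero polynomial has only
finitely many divisors with leading coefficient $a$. Hence the map
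$(p,q)\mapsto\vx$ has finite fibers, and $\dim X\le g+1$. The polynomials $p$
thus lie in a fixed algebraic subset of $\CC^k$ of dimension at most $e$,
namely the Zariski closure of the projection of $X$. By \eqref{norm} and Lemma
\ref{trivial}, for $M\ge1$ there are $O(M^e)$ choices of $f_1$ with
$M\le\mu(f_1)<2M$.

Now fix such an $f_1$. If $f_2$ and $f_2'$ are two possible cofactors, then
$f_1(f_2-f_2')$ is a multiple of $z^n$ of degree at most $n+g$. Our hypothesis
on $r_d$ makes $f_1$ coprime to $z^n$, so $f_2-f_2'$ is a multiple of $z^n$ of
degree at most $n+g-k$. Therefore at most $\max\{0,g+1-k\}=g+1-e$ coefficients
of $f_2$ can vary. Each is $O(T/M)$ by \eqref{norm}, so there are
$O((T/M)^{g+1-e})$ choices of $f_2$.

Let $M$ run through the numbers $1,2,4,\dots$ not exceeding $T^{1/2}$. As
$M\le T/M$, the number of products $f_1f_2$ is at most a constant times
\begin{equation}\label{dyadic}
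\sum_M M^e(T/M)^{g+1-e}\le\sum_M M(T/M)^g=T^g\sum_M M^{1-g}.
\end{equation}
This gives the three bounds in the first assertion.

Finally, let $n>0$. The coefficients of a linear factor in $\ZZ[z]$ divide
$\ell_0$ and $r_d$, so there are $O(1)$ such factors. Each has $O(T^g)$
cofactors, as above. When $d\le3$, this accounts for every reducible
polynomial. When $g=1$, the remaining ones have $e=2$, and the left side of
\eqref{dyadic} is $\sum_M M^2=O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers} and Corollary \ref{special}]
Every integer polynomial $(\vl,\vx,\vr)$ is primitive of degree $d$, with
positive leading coefficient. If it is irreducible, it is the minimal
polynomial of exactly $d$ numbers. By \eqref{height},
\[
\mcN(d,\vl,\vr,\mcH)=d\big(\mcM(d,\vl,\vr,\mcH^d)-R(\mcH^d)\big).
\]
Theorem \ref{numbers} now follows from Theorem \ref{polys} and Proposition
\ref{reducible}.

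For the corollary, take $\vl=(1,-\tau)$ if the trace is prescribed and
$\vl=(1)$ if it is not. Take $\vr=((-1)^d\nu)$ if the norm is prescribed and
$n=0$ if it is not. This gives (ii)--(iv), and (i) is the sum of the cases
$\nu=\pm1$ of (ii).
\end{proof}

\begin{remark}
The larger error terms for $g=0$ and $g=1$ cannot be improved in general. Take
$d=2$ and $n=0$. For $\vl=(1,0)$, the polynomials $z^2-b^2$ show that
$R(T)\gg T^{1/2}$. For $\vl=(1)$, the polynomials $(z-a)(z-b)$ with
$1\le a\le b$ and $ab\le T$ show that $R(T)\gg T\log T$. In both cases $R(T)$
dominates the error in Theorem \ref{polys}. Dubickas \cite{Dub} gives an
asymptotic formula for $R(T)$ in every degree when $\vl=(1)$ and $n=0$.
\end{remark}

\end{document}
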